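\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}
\def\Ec{{\cal E}}\def\Fc{{\cal F}}\def\Vc{{\cal V}}\def\Cc{{\cal C}}
\def\eps{\varepsilon}\def\x{\boldsymbol x}
\def\ep{\hbox{ }\hfill$\Box$}\def\epR{\hbox{ }\hfill$\lozenge$}
\allowdisplaybreaks

\begin{document}

\title{Sharp Convergence Rates in the BSDE Representation of\\ Stochastic Control Problems of Infinite-Dimensional Jump-Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The value of a control problem for a path-dependent, possibly degenerate jump-diffusion in a Hilbert space is known to be the limit of the solutions $Y_0^n$ of penalized backward stochastic differential equations. We determine the speed of this convergence for Lipschitz data. If the action space has dimension $d$, the error is $O(n^{-1/(2d+2)})$, with a constant that does not depend on the dimension of the state. It is $O(n^{-1/(d+2)})$ if the coefficients are bounded, the jumps have finite activity, and the state is finite-dimensional or satisfies a summability condition. Both exponents are optimal. The proofs rest on two couplings in which a controller who can act only at sampling times simulates an unrestricted one. They also show that piece-wise constant policies approximate the value of a degenerate controlled diffusion with the optimal order $1/2$, where $1/4$ was known.
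\end{abstract}

\noindent{\bf Keywords:} Backward stochastic differential equations, randomization method, penalization, rate of convergence, piece-wise constant policies.

\vspace{2mm}
\noindent{\bf 2020 Mathematics Subject Classification:} 60H10, 60H15, 93E20, 65C30.

\section{Introduction}

This paper concerns the optimal control of a process with values in a real separable Hilbert space $H$, given as the mild solution to
\begin{equation}\label{SDE}
dX_t=AX_t\,dt+b_t(X,\alpha_t)\,dt+\sigma_t(X,\alpha_t)\,dW_t+\int_U\gamma_t(X,\alpha_t,z)\,\tilde\pi(dt\,dz),\qquad X_0=x_0.
\end{equation}
Here $W$ is a cylindrical Brownian motion, $\tilde\pi$ is a compensated Poisson random measure, and $\alpha$ is a predictable control with values in a Borel space $\Lambda$. The coefficients may depend on the past of $X$, and $\sigma$ may be degenerate. The gain and the value are
\begin{equation}\label{value}
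J(\alpha)=\E\bigg[\int_0^Tf_t(X^\alpha,\alpha_t)\,dt+g(X^\alpha)\bigg],\qquad V_0=\sup_\alpha J(\alpha).
\end{equation}

Bandini, Confortola and Cosso \cite{BCC} proved that $V_0=Y_0$, where $Y$ is the minimal solution to a backward stochastic differential equation (BSDE) with non-positive jumps. They replace the control by a pure jump process, driven by a Poisson random measure with intensity $\lambda_0(da)dt$. They then obtain $Y$ as the increasing limit of the solutions $Y^n$ to penalized BSDEs, which have Lipschitz generators. Their theorem does not say how close $Y_0^n$ is to $V_0$.

We answer this question for data that are Lipschitz in the state and in the action, and $1/2$-H\"older in time. Suppose that $\lambda_0$ gives mass at least of order $r^d$ to balls of radius $r$. Our main result (Theorem \ref{T:main}) is the estimate
\[
0\le V_0-Y_0^n\le C\,n^{-1/(2d+2)}.
\]
It holds in any Hilbert space, with unbounded $A$, path-dependence and controlled jumps of infinite activity. Under a further assumption {\bf (N)}, which covers bounded coefficients in finite dimension and the stochastic heat equation on an interval, we prove
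\[
0\le V_0-Y_0^n\le C\,n^{-1/(d+2+\beta)},
\]
where $\beta\in[0,2]$ measures the activity of the jumps and is zero for finite activity. Theorem \ref{T:sharp} shows that neither $1/(2d+2)$ nor $1/(d+2)$ can be increased. Our regularity assumptions are stronger than those of \cite{BCC}, under which no uniform rate holds (Remark \ref{R:norate}).

The randomization method goes back to \cite{Bouchard}. It was extended to fully non-linear equations in \cite{KP} and to path-dependent problems in \cite{FP,BCFP}; see the survey \cite{Fuhrman} and, for a recent development, \cite{Perninge}. Penalization rates are available for reflected BSDEs, see for instance \cite{Liang}, and for a class of impulse control problems \cite{BPTW}. We know of none for the problem above, even when $H=\R$.

The closest quantitative results concern controls that are constant on a grid of mesh $h$, for Markovian diffusions in finite dimension. Krylov \cite{Kr99} proved an error of order $h^{1/6}$, which was used in \cite{KLP} to discretize the BSDE with non-positive jumps. An approach through switching systems is developed in \cite{BJ}. Jakobsen, Picarelli and Reisinger \cite{JPR} obtained $h^{1/4}$ and explained why their expansion cannot give more. This is still the order used in \cite{BCSW}, and we know of $h^{1/2}$ only under additional conditions, such as those of \cite{RSZ}, which make the optimal control regular. Theorem \ref{T:grid} gives the optimal order $h^{1/2}$ under the assumptions of \cite{JPR}, and allows path-dependence.

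The idea of the proofs is the following. A controller who acts only at sampling times receives the noise in pieces. She uses these pieces to manufacture a second, virtual noise, and runs the unrestricted control on it. What she has received but not yet used is kept in a buffer, and the error is governed by the size of this buffer. In the first construction there is one buffer for each action. This is the picture of a multi-armed bandit with one noise for each arm \cite{Mandelbaum}, and is related to the approximation of optional increasing paths in \cite{Walsh}. In the second there is a single buffer in time and state. Its law is divisible, in the sense of convolution, by the law of the unused part of a piece, whatever the action (Lemma \ref{L:kernel}). The resulting coupling is an intertwining in the spirit of \cite{RP}, and the law of the buffer plays the part of Krylov's mollifier. The infinite-dimensional lower bound uses sparse graphs with robust long paths, an idea of Erd\H os, Graham and Szemer\'edi \cite{EGS}.

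Section \ref{S:not} contains the assumptions. Section \ref{S:control} gives two basic estimates and recalls the representation of \cite{BCC}. The couplings are constructed in Section \ref{S:sampled}. We deduce the rates for the BSDE in Section \ref{S:rate} and prove their optimality in Section \ref{S:sharp}.

\section{Notations and assumptions}\label{S:not}

Let $H$, $\Xi$, $U$ be real separable Hilbert spaces, and write $|\cdot|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $H$. The Brownian motion $W$ is cylindrical on $\Xi$. The Poisson random measure $\pi$ on $(0,\infty)\times(U\setminus\{0\})$ is independent of $W$ and has compensator $\lambda_\pi(dz)dt$. The space $\Lambda$ carries a distance $d_\Lambda$, with closed balls $B(a,r)$. The point $x_0$ is deterministic.

For a c\`adl\`ag path $\x\colon[0,T]\to H$ we set $\|\x\|_\infty=\sup_t|\x(t)|$. The path $\x_{\wedge t}$ equals $\x$ on $[0,t)$ and $\x(t-)$ on $[t,T]$, where $\x(0-)=\x(0)$. We fix a second Hilbertian norm $|\cdot|_{-1}$ on $H$ and a probability measure $m$ on $[0,T]$, and put
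\[
\|\x\|_m^2=\int_{[0,T]}|\x(r)|_{-1}^2\,m(dr).
\]
The maps $b$, $\gamma$ take values in $H$, the map $\sigma$ in the Hilbert--Schmidt space $L_2(\Xi;H)$, and $f$, $g$ in $\R$. The map $\gamma$ is Borel in $z$. Let $L\ge1$.

\vspace{2mm}\noindent{\bf (A)}
\begin{enumerate}[(i)]
\item $|x_0|\le L$ and $d_\Lambda\le L$. The operator $A$ generates a strongly continuous semigroup with $\|e^{tA}\|\le e^{Lt}$. For $x\in H$ and $t\le T$, we have $|x|_{-1}\le L|x|$ and $|e^{tA}x-x|_{-1}\le L\sqrt t\,|x|$.
\item $\rho\colon U\to[0,\infty)$ is Borel and bounded on bounded sets, $\inf_{|z|_U>R}\rho(z)>0$ for all $R>0$, and $\int\rho^2d\lambda_\pi\le L$.
\item For $\phi\in\{b,\sigma,f\}$, we have $|\phi_t(0,a)|\le L$ and
\[
|\phi_t(\x,a)-\phi_{t'}(\x',a')|\le L\Big(\|\x_{\wedge t}-\x'_{\wedge t'}\|_m+(1+\|\x\|_\infty)\big(|t-t'|^{1/2}+d_\Lambda(a,a')\big)\Big).
\]
The same holds for $\gamma(\cdot,z)$ with $L\rho(z)$ in place of $L$. Also $|g(\x)-g(\x')|\le L\|\x-\x'\|_m$.
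\end{enumerate}

\noindent{\bf (A$_{\cal R}$)} $\lambda_0$ is a measure on $\Lambda$ with $\lambda_0(\Lambda)\le L$. For some $d\ge0$, we have $\lambda_0(B(a,r))\ge r^d/L$ for all $a\in\Lambda$ and $0<r\le1$. A point $a_0\in\Lambda$ is fixed.

\vspace{2mm}\noindent The following assumption is used only where stated.

\vspace{2mm}\noindent{\bf (N)}
\begin{enumerate}[(i)]
\item $|b|,|\sigma|,|f|,\rho\le L$ and $|\gamma|\le L\rho$. For some $\beta\in[0,2]$, we have $\lambda_\pi(\rho>r)\le Lr^{-\beta}$ for $0<r\le1$.
\item There are an orthonormal basis $(e_i)$ of $H$ and weights $w_i>0$ such that, at all arguments,
\[
\sum_i\frac{|\langle b,e_i\rangle|+|\sigma^*e_i|_\Xi}{w_i}\le L,\qquad\sum_i\frac{|\langle\gamma(\cdot,z),e_i\rangle|}{w_i}\le L\rho(z).
\]
The map $F(t)=(w_ie^{tA}e_i)_i$ is bounded by $L$ and has total variation at most $L$ on $[0,T]$, for the norm $(\sum_i|\cdot|_{-1}^2)^{1/2}$.
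\end{enumerate}
The letters $C,c$ denote positive constants that depend only on $L,T,d$, unless otherwise stated.

\begin{Remark}{\rm
(a) If $A$ is bounded, one can take $|\cdot|_{-1}=|\cdot|$. The norm $|x|_{-1}=|B^{1/2}x|$ of \cite[Section 6]{BCC}, for which $A^*B$ is bounded, is also admissible. Indeed, $y=e^{tA}x-x$ satisfies $\langle By,y\rangle=\langle A^*By,\int_0^te^{sA}x\,ds\rangle\le Ct|x|^2$.

(b) The choice $m=\delta_T$ gives Markovian coefficients. Other choices allow dependence on integrals of the path and on its values at fixed dates. Functionals that are Lipschitz only for the supremum norm are not covered.

(c) If $\dim H<\infty$, then {\bf (N)}-(ii) follows from {\bf (N)}-(i) with $w_i=1$ and a larger $L$. For the heat equation on $(0,\pi)$, let $Ae_i=-i^2e_i$ and $|x|_{-1}^2=\sum i^{-2}\langle x,e_i\rangle^2$. Then {\bf (N)}-(ii) holds if $b$, $\sigma$, $\gamma/\rho$ are bounded when $H$ is normed by $(\sum i^{2\delta}\langle x,e_i\rangle^2)^{1/2}$, for some $\delta\in(0,\frac12)$. To see this, take $w_i=i^s$ with $\frac12-\delta<s<\frac12$, and note that the norm of $F'(t)$ is $O(t^{-(2s+3)/4})$.
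\epR}\end{Remark}

\section{Stochastic optimal control problem}\label{S:control}

\subsection{Formulation of the control problem}

We call a pair $\xi=(W,\pi)$ with the above law a \emph{noise}. It is a noise for a filtration if it is adapted and its future increments are independent of the past of that filtration. The supremum in \eqref{value} is over controls predictable for the natural filtration of $\xi$. We use the notation $J(\alpha)$ in larger filtrations too.

Let $\Cc=H\times L_2(\Xi;H)\times L^2(\lambda_\pi;H)$, with norm $\|\cdot\|$. We write $\|\cdot\|_{-1}$ when $|\cdot|_{-1}$ replaces $|\cdot|$. Operators on $H$ act on $\Cc$ componentwise, and {\bf (A)}-(i) gives
\begin{equation}\label{semi}
\|(e^{tA}-e^{sA})q\|_{-1}\le C|t-s|^{1/2}\|q\|,\qquad s,t\le T.
\end{equation}
Set $c_t(\x,a)=(b,\sigma,\gamma)_t(\x,a)\in\Cc$. For a predictable $\Cc$-valued process $q=(b,\sigma,\gamma)$, write $q\cdot d\xi=b\,dt+\sigma\,dW+\int\gamma\,d\tilde\pi$. Thus $X^\alpha_t=e^{tA}x_0+\int_0^te^{(t-s)A}c_s(X^\alpha,\alpha_s)\cdot d\xi_s$. In either norm,
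\begin{equation}\label{iso}
\E\Big|\int_0^\infty q_s\cdot d\xi_s\Big|^2\le2\,\E\Big[\Big(\int_0^\infty\|q_s\|ds\Big)^2+\int_0^\infty\|q_s\|^2ds\Big].
\end{equation}
We also use the maximal inequality of \cite{HS}: for an $H$-valued martingale $M$ with $M_0=0$ and $p=2,4$,
\begin{equation}\label{max}
\E\sup_{t\le T}\Big|\int_0^te^{(t-s)A}dM_s\Big|^p\le C\,\E[M]_T^{p/2}.
\end{equation}
In particular $\E\|X^\alpha\|_\infty^2\le C$, and $\E\|X^\alpha\|_\infty^4\le C$ under {\bf (N)}. Hence $|J(\alpha)-g(0)|\le C$.

We may add the coordinate $\int_0^tf\,ds$ to the state and replace $m$ by $(m+\delta_T)/2$. This preserves all gains and, up to a change of $L$, all assumptions. \emph{In the proofs of Sections \ref{S:control}--\ref{S:rate} we therefore take $f=0$.}

\begin{Lemma}\label{L:stab}
Let $\alpha$ and $q$ be predictable for a filtration in which $\xi$ is a noise, with $\E\int_0^T\|q_s\|^2ds<\infty$. Put $\tilde X_t=e^{tA}x_0+\int_0^te^{(t-s)A}q_s\cdot d\xi_s$. Let $X$ be any c\`adl\`ag process, not necessarily adapted, with $\E\|X\|_\infty^2<\infty$. Then
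\[
|\E g(X)-J(\alpha)|^2\le C\sup_{t\le T}\E|X_t-\tilde X_t|_{-1}^2+C\,\E\int_0^T\|q_s-c_s(X,\alpha_s)\|^2ds.
\]
In particular, for two controls $\alpha,\alpha'$,
\begin{equation}\label{two}
|J(\alpha)-J(\alpha')|^2\le C\,\E\int_0^T\|c_s(X^\alpha,\alpha_s)-c_s(X^\alpha,\alpha'_s)\|^2ds.
\end{equation}
\end{Lemma}
\textbf{Proof.} Let $\Delta$ be the right-hand side of the first inequality, and $\phi(t)=\sup_{r\le t}\E|X_r-X_r^\alpha|_{-1}^2$. By {\bf (A)}-(iii) and Fatou's lemma, $\E\|c_s(X,\alpha_s)-c_s(X^\alpha,\alpha_s)\|^2\le C\phi(s)$. Applying \eqref{iso} to $\tilde X_t-X_t^\alpha$, we get $\phi(t)\le C\Delta+C\int_0^t\phi$. So $\phi(T)\le C\Delta$, and the Lipschitz property of $g$ gives the first claim. For \eqref{two}, apply it to the control $\alpha'$ with $X=\tilde X=X^\alpha$. \ep

\begin{Lemma}\label{L:osc}
Let $X=X^\alpha$ and $\Theta=1+\|X\|_\infty^2$. If $\tau\le\tau'\le T$ are stopping times and $\tau$ takes finitely many values, then
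\[
\E\sup_{\tau\le r\le\tau'}\sup_a\|c_r(X,a)-c_\tau(X,a)\|^2\le C\,\E[\Theta(\tau'-\tau)].
\]
\end{Lemma}
\textbf{Proof.} Almost surely $X_{\tau-}=X_\tau$, so $\|X_{\wedge r}-X_{\wedge\tau}\|_m\le\sup_{\tau\le u\le r}|X_u-X_\tau|_{-1}$. Write
\[
X_u-X_\tau=(e^{(u-\tau)A}-1)X_\tau+\int_\tau^ue^{(u-s)A}c_s(X,\alpha_s)\cdot d\xi_s,
\]
and use {\bf (A)} and \eqref{max}. \ep

\vspace{2mm}
A \emph{step control} of mesh $\eta$ takes finitely many values and is constant on each interval $(s_j,s_{j+1}]$, where $s_j=j\eta$ and $T/\eta$ is an integer. Its value $\alpha_j$ there is a Borel function of the noise on $[0,s_j]$. Every control is a limit in $d\P\otimes dt$-measure of step controls with values in any given dense subset of its range; see \cite[Lemma 3.2.6]{Kr80}. By \eqref{two} and dominated convergence, the gains converge. Only continuity in $a$ is needed for this. A step control remains one when its mesh is subdivided.

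\subsection{The randomized control problem and the penalized BSDE}

Let $\hat\xi=(\hat W,\hat\pi)$ be a noise, and $\hat\theta=\sum_{k\ge1}\delta_{(\hat T_k,\hat\eta_k)}$ an independent Poisson random measure on $(0,\infty)\times\Lambda$ with compensator $\lambda_0(da)dt$. Let $\hat I=\hat\eta_k$ on $[\hat T_k,\hat T_{k+1})$, where $(\hat T_0,\hat\eta_0)=(0,a_0)$. Let $\hat X$ solve \eqref{SDE} with noise $\hat\xi$ and control $\hat I_{t-}$. For a bounded predictable field $\nu_t(a)\ge0$, let $\hat\P^\nu$ be the probability with density
\begin{equation}\label{kappa}
\hat\kappa^\nu=\exp\Big(\int_0^T\!\!\int_\Lambda(1-\nu_t(a))\lambda_0(da)dt\Big)\prod_{0<\hat T_k\le T}\nu_{\hat T_k}(\hat\eta_k).
\end{equation}
Under $\hat\P^\nu$, the pair $\hat\xi$ is still a noise and $\hat\theta$ has compensator $\nu_t(a)\lambda_0(da)dt$ on $[0,T]$. Set $\hat J(\nu)=\hat\E^\nu[\int_0^Tf_t(\hat X,\hat I_t)dt+g(\hat X)]$. Let $\Vc_n$ be the set of fields with $0<\inf\nu\le\sup\nu\le n$. The penalized BSDE is
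\begin{align*}
Y_t^n={}&g(\hat X)+\int_t^Tf_s(\hat X,\hat I_s)ds+n\int_t^T\!\!\int_\Lambda(R_s^n(a))^+\lambda_0(da)ds-\int_t^T\!\!\int_\Lambda R_s^n(a)\,\hat\theta(ds\,da)\\
&-\int_t^TZ_s^n\,d\hat W_s-\int_t^T\!\!\int_UQ_s^n(z)\big(\hat\pi(ds\,dz)-\lambda_\pi(dz)ds\big).
\end{align*}
In the BSDE with non-positive jumps, the penalty is replaced by $K_T-K_t$, with $K$ predictable and non-decreasing, and $R\le0$ is imposed. Our assumptions imply those of \cite{BCC}, so we have the following.

\begin{Theorem}[{\cite[Theorems 4.1 and 5.1, Proposition 5.1, Lemma 5.3]{BCC}}]\label{T:BCC}
Assume {\bf (A)} and {\bf (A$_{\cal R}$)}. The penalized BSDE has a unique square integrable solution, and $Y_0^n=\sup_{\nu\in\Vc_n}\hat J(\nu)$. The processes $Y^n$ increase to the minimal solution $Y$ of the BSDE with non-positive jumps, and $Y_0=V_0$.
\end{Theorem}

\begin{Remark}\label{R:norate}{\rm
Take $\Lambda=\{\pm1\}$, $g=0$ and $f_t(a)=a\,{\rm sign}\sin(kt)$. These data satisfy the assumptions of \cite{BCC} uniformly in $k$, and $V_0=T$. Each interval of constancy of $\hat I$ contributes at most $\pi/k$ to the gain, so $Y_0^n\le C(1+n)/k$. A uniform rate therefore requires some regularity in time.
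\epR}\end{Remark}

\section{Piece-wise constant controls}\label{S:sampled}

Let $\tilde\xi$ be a noise on $[0,\infty)$ and $h>0$. We consider two choices of times $0=T_0<T_1<\cdots$. In case (P) they are the times of an independent Poisson process with mean spacing $h$. In case (G) they form the grid $T_k=kh$.

A \emph{sampled control} takes finitely many values. On $(T_k,T_{k+1}]$ it is a Borel function of $T_1,\dots,T_k$, of $\tilde\xi$ on $[0,T_k)$, and of a random variable $\Upsilon$ independent of the noise and the times. Let $V_h^{\rm P}$ and $V_h^{\rm G}$ be the suprema of $J$ over sampled controls in the two cases. By Fubini's theorem we may freeze $\Upsilon$, so these suprema do not change if $\Upsilon$ is omitted.

\subsection{Simulation of a control}

The times $T_k$ cut $\tilde\xi$ into independent, identically distributed \emph{pieces} $\Pi_k=\tilde\xi|_{(T_k,T_{k+1}]}$, each shifted to start at time $0$. In subsection \ref{SS:N} we shall also cut at the large jumps of $\tilde\xi$; the present subsection applies to that case as well.

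For $q\in\Cc$ and a stretch $\zeta$ of noise, let $q\cdot\zeta$ be the integral of the constant $q$ over $\zeta$. This is a Borel function of $(q,\zeta)$. Indeed, it is the almost sure limit of pathwise integrals of truncations of $q$ with finite rank and finite activity, chosen to converge geometrically. It does not depend on a filtration, and it is additive when stretches are cut or glued.

Fix a step control $\alpha$ of mesh $\eta\le h$. A \emph{simulation} of $\alpha$ is a procedure with one step for each $s_j<T$. In step $j$ it opens some further pieces (possibly none) in their order, and then outputs a stretch $\xi^{(j)}$ of length $\eta$. Each decision to open a piece, and each output, is a function of $\Upsilon$ and of the pieces already opened. We require that the concatenation $\xi$ of the outputs be a noise on $[0,T]$. Let $X$ be the state driven by $\xi$ under the control $\alpha$, evaluated on $\xi$. Then $\E g(X)=J(\alpha)$. Put $\Theta=1+\|X\|_\infty^2$.

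If $\Pi_k$ is opened in step $j$, set $(\tau_k,{\sf a}_k)=(s_j,\alpha_j)$. If it is never opened, set $\tau_k=T$ and let ${\sf a}_k$ be a fixed action. Put $q_k=c_{\tau_k}(X,{\sf a}_k)$, and
\[
(\vartheta_s,\tilde\alpha_s,\tilde q_s)=(\tau_k,{\sf a}_k,q_k)\qquad\text{for }s\in(T_k,T_{k+1}].
\]
These three processes are predictable for the filtration generated by $\Upsilon$, $\tilde\xi$ and the cuts. In cases (P) and (G), $\tilde\alpha$ is a sampled control. For $t\le T$, let $S_t$ be the total length of the pieces with $\tau_k<t$. Then
\begin{equation}\label{inverse}
\{\vartheta_s<t\}=\{s\le S_t\},\qquad\int_0^T|s-\vartheta_s|\,ds\le\int_0^T|S_t-t|\,dt.
\end{equation}
The inequality follows from $|s-\vartheta_s|=\int_0^T|1_{s<t}-1_{\vartheta_s<t}|\,dt$.

\begin{Lemma}\label{L:three}
For every simulation, $|J(\alpha)-J(\tilde\alpha)|^2\le C(\Ec_1+\Ec_2+\Ec_3)$, where
\begin{align*}
\Ec_1&=\sup_{t\le T}\E\Big|X_t-e^{tA}x_0-\sum_{\tau_k<t}e^{(t-\tau_k)A}q_k\cdot\Pi_k\Big|_{-1}^2,\\
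\Ec_2&=\sup_{t\le T}\E\big[\Theta\,(|S_t-t|+|S_t-t|^2)\big],\qquad
\Ec_3=\E\int_0^T\|c_{\vartheta_s}(X,\tilde\alpha_s)-c_s(X,\tilde\alpha_s)\|^2ds.
\end{align*}
\end{Lemma}
\textbf{Proof.} The sum in $\Ec_1$ is the stochastic integral $\int_0^{S_t}e^{(t-\vartheta_s)A}\tilde q_s\cdot d\tilde\xi_s$. Compare it with $\int_0^te^{(t-s)A}\tilde q_s\cdot d\tilde\xi_s$. By \eqref{semi}, the integrands differ in $\|\cdot\|_{-1}$ by at most $C(\Theta|s-\vartheta_s|)^{1/2}$ before $t\wedge S_t$. Between $t$ and $S_t$ they differ by at most $C\Theta^{1/2}$. By \eqref{iso} and \eqref{inverse}, the difference of the integrals has second moment at most $C\Ec_2$ in $|\cdot|_{-1}$. Now apply Lemma \ref{L:stab} to $\tilde\xi$, $\tilde\alpha$, $\tilde q$ and $X$. \ep

\subsection{One buffer for each action}

\begin{Proposition}\label{P:arms}
Assume {\bf (A)}. If the step control $\alpha$ takes $M$ values, then
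\[
J(\alpha)\le\min(V_h^{\rm P},V_h^{\rm G})+C\sqrt{Mh}.
\]
\end{Proposition}
\textbf{Proof.} We may assume $Mh\le1$ and $\eta\le h$, and we treat both cases together. Label the actions $1,\dots,M$ and keep for each a queue of noise, initially empty. In step $j$, open pieces and append them to queue $\alpha_j$ until its length is at least $\eta$. Then remove the first stretch of length $\eta$ from that queue and output it.

\emph{Step 1: an equivalent model.} Take $M$ independent noises $\xi^1,\dots,\xi^M$, each cut by its own independent copy of $(T_k)$. Whenever a piece is opened for action $i$, use the next piece of $\xi^i$. Each opened piece is independent of the earlier ones and has the right law. The joint law of the opened pieces and the outputs is therefore unchanged, and we work in this model.

Now $\xi^{(j)}$ is the next unread stretch of $\xi^{\alpha_j}$, whatever the cuts are. Let $\Fc_t$ be generated by all the cuts and by $\xi$ up to time $t$. By induction on $j$, given $\Fc_t$, the unread parts of the $\xi^i$ are independent noises. Hence $\xi$ is an $(\Fc_t)$-noise, independent of the cuts.

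Let $B_t$ be the total length of the pieces with $\tau_k<t$ that are not completely read at time $t$. Then $0\le S_t-t\le B_t$. In particular the opened pieces cover $[0,T]$, so they determine $\Ec_1,\Ec_2,\Ec_3$.

Let $u_i(t)$ be the time spent by $\alpha$ on action $i$ up to $t$. For $t\in(s_j,s_{j+1}]$, action $i$ contributes to $B_t$ at most the distance from the last cut at or before $u_i(t)$ to the first cut at or after $u_i(s_{j+1})$. Given $\xi$, this distance has $L^2$ norm at most $\eta+2\sqrt2\,h\le4h$. Thus
\begin{equation}\label{Bt}
\E[B_t^2\,|\,\xi]\le16M^2h^2,\qquad\text{and so}\qquad\Ec_2\le CMh.
\end{equation}

\emph{Step 2: estimate of $\Ec_3$.} We have $\vartheta_s<s$. Also $\vartheta_s$ is an $(\Fc_t)$-stopping time, because $\{\vartheta_s\le s_j\}=\{s\le S_{s_{j+1}}\}$ depends only on the cuts and on $\alpha_0,\dots,\alpha_j$. Lemma \ref{L:osc} and \eqref{inverse} give $\Ec_3\le C\Ec_2$.

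\emph{Step 3: estimate of $\Ec_1$.} Let $\tau(r)<r$ be the value of $\tau_k$ for the piece being read at time $r$. This process is $(\Fc_t)$-predictable, and
\[
\sum_{\tau_k<t}e^{(t-\tau_k)A}q_k\cdot\Pi_k=\int_0^te^{(t-\tau(r))A}c_{\tau(r)}(X,\alpha_r)\cdot d\xi_r+N_t.
\]
Here $N_t$ comes from the unread parts of the opened pieces. Their lengths and coefficients are $\Fc_t$-measurable, and their total length is $S_t-t$. By Step 1 and \eqref{iso}, $\E|N_t|^2\le C\Ec_2$. Using \eqref{semi} and \eqref{iso} again,
\[
\Ec_1\le C\Ec_2+C\,\E\int_0^T\Big(\Theta\,(r-\tau(r))+\|c_r(X,\alpha_r)-c_{\tau(r)}(X,\alpha_r)\|^2\Big)dr.
\]
Consider a piece of one of the $\xi^i$, of length $l$. Let $\tau$ be its opening time and $\tau'$ the time at which its reading ends, both capped at $T$. These are stopping times, and $l$ is $\Fc_0$-measurable. The piece is read during a set of times of measure at most $l$. By Lemma \ref{L:osc}, applied conditionally on the cuts, it contributes at most $C\,\E[\Theta\,l\,(\tau'-\tau)]$ to the last integral. The sum of $l(\tau'-\tau)$ over all pieces is $\int_0^TB_t\,dt$. So \eqref{Bt} gives $\Ec_1\le CMh$, and Lemma \ref{L:three} concludes the proof. \ep

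\subsection{A single buffer in time and state}\label{SS:N}

In this subsection we assume {\bf (A)} and {\bf (N)}, and fix $0<h\le\eps^2\le1$. In case (G) we assume in addition that $\dim H<\infty$, $\lambda_\pi=0$, $w_i=1$ and $h=\eps^2$, and we let constants depend on $\dim H$.

Call a jump \emph{large} if $\rho(z)>\eps$, and put $\lambda=\lambda_\pi(\rho>\eps)$. In case (P) we cut $\tilde\xi$ both at the Poisson times and at the large jumps. A piece then consists of two independent parts. The first is its \emph{body}, a noise without large jumps run for an independent exponential time of mean $h'=(h^{-1}+\lambda)^{-1}\le h$. The second is a terminal \emph{mark}, which is a large jump in $dz$ with probability $h'\lambda_\pi(dz)$ and is empty otherwise. In case (G) a piece is its own body.

A \emph{residual} is a noise without large jumps run for an independent time. This time is exponential with mean $h'$ in case (P), and uniform on $(0,h)$ in case (G).

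The range of the map $F$ in {\bf (N)} is totally bounded, since $F$ has finite variation. So there is a finite $N$ with $|w_ie^{tA}e_i|_{-1}\le\eps$ for all $i>N$ and $t\le T$. If $\dim H<\infty$ we take $N=\dim H$. Let $P_N$ be the projection on the span of $e_1,\dots,e_N$. For every value $q=(b,\sigma,\gamma)$ of $c$, assumption {\bf (N)}-(ii) gives
\begin{equation}\label{tail}
\|e^{tA}(1-P_N)q\|_{-1}\le C\eps.
\end{equation}
Put $q^\circ=(b-\int_{\rho>\eps}\gamma\,d\lambda_\pi,\ \sigma,\ \gamma1_{\rho\le\eps})$. Then $q\cdot\zeta$ is the sum of $q^\circ\cdot\zeta$ and of the values of $\gamma$ at the large jumps of $\zeta$. Note that $\int_{\rho>\eps}\rho\,d\lambda_\pi\le L/\eps$. Finally, define
\[
\Gamma_q(\zeta)=\big(\text{length of }\zeta,\ \langle q^\circ\cdot\zeta,e_1\rangle,\dots,\langle q^\circ\cdot\zeta,e_N\rangle\big)\in\R^{1+N}.
\]

\begin{Lemma}\label{L:kernel}
Let $\zeta$ be a residual. There are probability densities $p$ and $p_q$ on $\R^{1+N}$, with $p_q$ measurable in $q$, such that
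\[
p=p_q*{\rm Law}(\Gamma_q(\zeta))\qquad\text{for every value $q$ of $c$}.
\]
If $D=(D^0,\dots,D^N)$ has density $p$, then for all $x_1,\dots,x_N\in H$,
\begin{equation}\label{mom}
\E|D^0|^8\le Ch^8,\qquad\E\Big|\sum_{i=1}^ND^ix_i\Big|_{-1}^2\le C\eps^2\sum_{i=1}^Nw_i^2|x_i|_{-1}^2.
\end{equation}
\end{Lemma}
\textbf{Proof.} \emph{Case} (P). Let $K$ be a large constant, $\varsigma_0=Kh$ and $\varsigma_i=K\eps w_i$. Take
\[
p(y)=\prod_{i=0}^N\frac1{\pi\varsigma_i\cosh(y_i/\varsigma_i)}.
\]
The coordinates are independent and centered, so \eqref{mom} holds. Put $\|v\|_*=\sum_i|v_i|/\varsigma_i$. The function $\log p$ is concave and $|\partial_v\log p|\le\|v\|_*$. It follows that $|\partial_vp|\le\|v\|_*p$ and $\partial_v^2p\le\|v\|_*^2p$. Concavity also gives $p(y-v)\le p(y)e^{-\partial_v\log p(y)}$, whence
\[
p(y-v)-p(y)+\partial_vp(y)\le\|v\|_*^2\,p(y)\qquad\text{if }\|v\|_*\le1.
\]
Identify $x\in H$ with $(0,\langle x,e_1\rangle,\dots,\langle x,e_N\rangle)$. Let $(\epsilon_l)$ be an orthonormal basis of $\Xi$, and $b^\circ$ the drift of $q^\circ$. The adjoint generator of the L\'evy process $t\mapsto\Gamma_q(\tilde\xi|_{(0,t]})$ is
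\[
{\cal L}^*p=-\partial_0p-\partial_{b^\circ}p+\frac12\sum_l\partial^2_{\sigma\epsilon_l}p+\int_{\rho\le\eps}\big(p(\cdot-\gamma)-p+\partial_\gamma p\big)\,d\lambda_\pi.
\]
By {\bf (N)}-(ii), $\|b^\circ\|_*\le C/(K\eps^2)$. On $\{\rho\le\eps\}$ we have $\|\gamma\|_*\le L\rho/(K\eps)\le1$ once $K\ge L$. Minkowski's inequality gives
\[
\sum_l\|\sigma\epsilon_l\|_*^2\le\Big(\sum_i|\sigma^*e_i|_\Xi/\varsigma_i\Big)^2\le\frac{L^2}{K^2\eps^2}.
\]
Since $h'\le h\le\eps^2$, we obtain $h'{\cal L}^*p\le(C/K)\,p$. Fix $K\ge C$. Then $p_q=p-h'{\cal L}^*p$ is non-negative and has integral one. If $\psi$ is the L\'evy exponent, the characteristic functions of $p_q$ and $\Gamma_q(\zeta)$ are $(1-h'\psi)\hat p$ and $(1-h'\psi)^{-1}$. This proves the factorization.

\emph{Case} (G). Divide the time coordinate by $Kh$ and the others by $K\sqrt h$. The characteristic function of $\Gamma_q(\zeta)$ becomes $(e^\psi-1)/\psi$, where
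\[
\psi(\theta_0,\theta)=\frac{i\theta_0}K+\frac{i\sqrt h\,\langle b,\theta\rangle}K-\frac{|\sigma^*\theta|_\Xi^2}{2K^2}.
\]
Let $\kappa$ be a probability density in the Schwartz class whose Fourier transform $\hat\kappa$ has compact support. Let $u$ be the probability density proportional to $(1+|y|)^{-N-10}$. We have $u(y-y')\le(1+|y'|)^{N+10}u(y)$, and the same inequality with $y$ and $y-y'$ exchanged. Hence $p=u*\kappa$ satisfies $p\ge cu$. It also has a finite eighth moment, which gives \eqref{mom} after scaling back.

As $K\to\infty$, the function $\psi$ and all its derivatives tend to zero on the support of $\hat\kappa$, uniformly in $q$ and $h\le1$. So for large $K$ there is a real Schwartz function $\kappa_q$ with Fourier transform $\hat\kappa\,\psi/(e^\psi-1)$, and $\kappa_q\to\kappa$ in the Schwartz class, uniformly in $q$ and $h$. Put $p_q=u*\kappa_q$. Then
\[
|p_q-p|\le u\int(1+|y'|)^{N+10}|\kappa_q-\kappa|(y')\,dy'\le cu\le p
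\]
for $K$ large enough. Thus $p_q$ is a probability density, and it has the required Fourier transform. \ep

\begin{Proposition}\label{P:state}
Under the assumptions of this subsection,
\[
V_0\le V_h^{\rm P}+C(\eps+\sqrt{\lambda h})\quad\text{in case {\rm(P)}},\qquad V_0\le V_h^{\rm G}+C\sqrt h\quad\text{in case {\rm(G)}}.
\]
\end{Proposition}
\textbf{Proof.} It suffices to bound $J(\alpha)$ for a step control $\alpha$ of mesh $\eta\le h$.

\emph{Step 1: the simulation.} Let $\Upsilon$ consist of a variable $D_0$ with density $p$ and of independent uniform variables, one for each step. We maintain the following property:
\begin{equation}\label{inv}
\xi|_{[0,s_j]}\text{ is a noise, and $D_j$ has density $p$ and is independent of it.}
\end{equation}
Assume \eqref{inv}, and put $q^j=c_{s_j}(X,\alpha_j)$ and $\Gamma=\Gamma_{q^j}$. Using the $j$-th uniform variable, Lemma \ref{L:kernel} and the transfer theorem \cite[Theorem 6.10]{Kallenberg}, we write
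\[
D_j=D'+\Gamma(\zeta).
\]
Here, given $\xi|_{[0,s_j]}$, the variables $D'$ and $\zeta$ are independent, $D'$ has density $p_{q^j}$, and $\zeta$ is a residual.

The unopened pieces are independent of everything used so far. Lay their bodies in order after $\zeta$, and place the mark of each at its \emph{left} end. In case (P) the junctions form a Poisson process of rate $1/h'$ with independent marks. In case (G) they form a uniformly shifted grid. In both cases the result is a noise on $[0,\infty)$, independent of $(\xi|_{[0,s_j]},D')$.

Open the pieces whose left end lies in $(0,\eta]$, and output the restriction $\xi^{(j)}$ of this noise to $(0,\eta]$. Whether a piece is opened depends only on the lengths that precede it. Let $\zeta'$ be the stretch from $\eta$ to the next junction, without the mark at that junction. It is a residual, independent of $(\xi|_{[0,s_j]},D',\xi^{(j)})$. This follows from lack of memory in case (P), and from the invariance of the shifted grid in case (G). By Lemma \ref{L:kernel}, the variable $D_{j+1}=D'+\Gamma(\zeta')$ satisfies \eqref{inv} at step $j+1$.

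The large jumps of $\xi^{(j)}$ are exactly the marks of the pieces opened in step $j$. By additivity,
\begin{equation}\label{balance}
\sum_{\tau_k=s_j}\Gamma(\Pi_k)-\Gamma(\xi^{(j)})=D_{j+1}-D_j.
\end{equation}

\emph{Step 2: estimates of $\Ec_2$ and $\Ec_1$.} Let $t\in(s_j,s_{j+1}]$. The time coordinate of \eqref{balance} gives $S_t=s_{j+1}+D_{j+1}^0-D_0^0$. Hence
\begin{equation}\label{lag}
\E|S_t-t|^8\le Ch^8,\qquad\text{and so}\qquad\Ec_2\le Ch.
\end{equation}
By Lemma \ref{L:osc}, \eqref{semi} and \eqref{iso}, the second moment in $|\cdot|_{-1}$ of
\[
X_t-e^{tA}x_0-\sum_{l\le j}e^{(t-s_l)A}q^l\cdot\xi^{(l)}
\]
is at most $C\eta$. The last sum and the sum in $\Ec_1$ are stochastic integrals, each in its own filtration. By \eqref{tail}, \eqref{iso} and \eqref{lag}, replacing their coefficients $q$ by $P_Nq$ changes each by at most $C\eps$ in $L^2$, for the norm $|\cdot|_{-1}$.

In the difference of the two projected sums the large jumps cancel. Put $\bar D_l=\sum_{i=1}^ND_l^ie_i$. By \eqref{balance}, this difference is
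\[
\sum_{l=0}^je^{(t-s_l)A}(\bar D_{l+1}-\bar D_l)=e^{(t-s_j)A}\bar D_{j+1}-e^{tA}\bar D_0+\sum_{l=1}^j\big(e^{(t-s_{l-1})A}-e^{(t-s_l)A}\big)\bar D_l.
\]
Apply \eqref{mom} to each term and use the bounds on $F$ in {\bf (N)}-(ii). The $L^2$ norm of the whole is at most $C\eps$. Thus $\Ec_1\le C\eps^2$.

\emph{Step 3: estimate of $\Ec_3$.} Let $G$ be the set of $s\in[0,T]$ such that $\xi$ has a large jump between $s$ and $\vartheta_s$. Almost surely no jump occurs at a time $s_j$. By \eqref{inverse}, a large jump at time $r$ therefore contributes to $G$ only points between $r$ and $S_r$. If $n_j$ is the number of large jumps of $\xi^{(j)}$, then
\[
{\rm Leb}(G)\le\sum_jn_j\big(\eta+|D_{j+1}^0|+|D_0^0|\big).
\]
By \eqref{inv}, $n_j$ is independent of $D_{j+1}$. For the term with $D_0^0$ we use the Cauchy--Schwarz inequality and the fact that $\sum_jn_j$ is Poisson with mean $\lambda T$. We get $\E\,{\rm Leb}(G)\le C(1+\lambda)h$. Since $c$ is bounded, $G$ contributes at most $C(1+\lambda)h$ to $\Ec_3$.

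Now fix $s$ and an integer $l\ge1$. Let $[u,v]=[s-lh,s+lh]\cap[0,T]$, and
\[
M_r=\int_u^re^{(r-r')A}c_{r'}(X,\alpha_{r'})^\circ\cdot d\xi_{r'},\qquad O_l=\sqrt{lh\Theta}+\sup_{u\le r\le v}|M_r|.
\]
The drift in $M$ is bounded by $C/\eps$ and its jumps by $C\eps$. The quadratic variation of the martingale that drives it has second moment at most $C(l^2h^2+lh\eps^2)$. So \eqref{max} yields $\E O_l^4\le Cl^4\eps^4$.

Suppose that $s\notin G$ and $|\vartheta_s-s|\le lh$. For $r\le r'$ between $s$ and $\vartheta_s$,
\[
X_{r'}-X_r=(e^{(r'-r)A}-1)X_r+M_{r'}-e^{(r'-r)A}M_r.
\]
Hence the integrand of $\Ec_3$ is at most $CO_l^2$. By \eqref{inverse}, the event $|\vartheta_s-s|>y$ implies $|S_t-t|\ge y$ for $t=s-y$ or $t=s+y$, with $t\in[0,T]$. So \eqref{lag} gives $\P(|\vartheta_s-s|\ge(l-1)h)\le Cl^{-8}$. By the Cauchy--Schwarz inequality, the expectation of the integrand on $\{s\notin G\}$ is at most $C\eps^2\sum_ll^2\,l^{-4}$. Altogether, $\Ec_3\le C(\eps^2+\lambda h)$.

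\emph{Step 4: conclusion.} Lemma \ref{L:three} gives $|J(\alpha)-J(\tilde\alpha)|^2\le C(\eps^2+\lambda h)$, which settles case (G). In case (P), $\tilde\alpha$ may also change at large jumps. Let $\tilde\alpha'$ keep the action that $\tilde\alpha$ chose at the last Poisson time, or at time $0$ if there is none. This is a sampled control. It differs from $\tilde\alpha$ at time $s$ only if a large jump has occurred since that time, an event of probability at most $\lambda h$. By \eqref{two}, $|J(\tilde\alpha)-J(\tilde\alpha')|^2\le C\lambda h$. \ep

\vspace{2mm}
The two propositions give the following result for deterministic grids.

\begin{Theorem}\label{T:grid}
Assume {\bf (A)}, and let $0<h\le1$.
\begin{enumerate}[\rm(i)]
\item If $\Lambda$ has $M$ elements, then $0\le V_0-V_h^{\rm G}\le C\sqrt{Mh}$.
\item Suppose that $\dim H<\infty$, $\lambda_\pi=0$ and $|b|,|\sigma|,|f|\le L$. Then, for any $\Lambda$,
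\[
0\le V_0-V_h^{\rm G}\le C\sqrt h,
\]
where $C$ also depends on $\dim H$ and $\|A\|$. Here the Lipschitz condition in $a$ may be replaced by continuity in $a$.
\end{enumerate}
\end{Theorem}
\textbf{Proof.} Without $\Upsilon$, a sampled control in case (G) is admissible, so $V_h^{\rm G}\le V_0$. The upper bounds are Propositions \ref{P:arms} and \ref{P:state}. In case (G) of the latter, regularity in $a$ served only to reduce to step controls. \ep

\vspace{2mm}
With $A=0$ and $m=\delta_T$, item (ii) covers assumptions (H1)--(H3) of \cite{JPR}. In that setting a translation of the state shows that $C$ does not depend on $x_0$.

\section{Rate of convergence of the penalized BSDE}\label{S:rate}

We first realize a sampled control, approximately, by a change of intensity.

\begin{Lemma}\label{L:link}
Assume {\bf (A)} and {\bf (A$_{\cal R}$)}. If $0<\eps\le1$ and $nh\eps^d\ge L$, then $V_h^{\rm P}\le Y_0^n+C(\eps+\sqrt h)$.
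\end{Lemma}
\textbf{Proof.} Take a sampled control without $\Upsilon$, equal to $\Phi_k(T_1,\dots,T_k,\tilde\xi|_{[0,T_k)})$ on $(T_k,T_{k+1}]$. In the randomized setting, define for $k\ge1$ and $t\in(\hat T_{k-1},\hat T_k]$
\[
a_t^*=\Phi_k(\hat T_1,\dots,\hat T_{k-1},t,\hat\xi|_{[0,t)}),\qquad\nu_t(a)=\frac{1_{B(a_t^*,\eps)}(a)}{h\,\lambda_0(B(a_t^*,\eps))}.
\]
The field $\nu$ is predictable and $0\le\nu\le n$. For $0<\delta\le1$ we have $\nu\vee\delta\in\Vc_n$. As $\delta\to0$, the densities \eqref{kappa} converge pointwise. They are dominated by $e^{LT}n^{\hat\theta((0,T]\times\Lambda)}$, which is square integrable. By Theorem \ref{T:BCC}, $\hat J(\nu)\le Y_0^n$.

Under $\hat\P^\nu$, the counting process of $(\hat T_k)$ has compensator $t/h$ on $[0,T]$ and has no jump in common with $\hat\pi$. It is therefore a Poisson process independent of $\hat\xi$ \cite[Theorem II.6.3]{IW}. So the control $\tilde\alpha$ defined by the maps $\Phi_k$ from $(\hat T_k)$ and $\hat\xi$ has the same gain as the given one.

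Moreover $\hat\eta_k\in B(a^*_{\hat T_k},\eps)$ almost surely, so $d_\Lambda(\hat I_{t-},\tilde\alpha_t)\le\eps$ for $t>\hat T_1$. Before $\hat T_1$, the process $\hat X$ agrees with the solution for the constant control $a_0$, which is independent of $\hat T_1$. Applying \eqref{two} under $\hat\P^\nu$ to $\hat I_{t-}$ and $\tilde\alpha$, we obtain
\[
|\hat J(\nu)-J(\tilde\alpha)|^2\le C\eps^2+C\,\hat\E^\nu[\hat T_1\wedge T]\le C(\eps^2+h).
\]
This proves the claim. \ep

\vspace{2mm}
We can now state the main result of the paper.

\begin{Theorem}\label{T:main}
Assume {\bf (A)} and {\bf (A$_{\cal R}$)}, and let $n\ge1$. There is a constant $C$, depending only on $L,T,d$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item $0\le V_0-Y_0^n\le C\,n^{-1/(2d+2)}$.
\item If {\bf (N)} holds as well, then $0\le V_0-Y_0^n\le C\,n^{-1/(d+2+\beta)}$.
\end{enumerate}
\end{Theorem}
\textbf{Proof.} The lower bounds are part of Theorem \ref{T:BCC}. Since $V_0-Y_0^n\le C$, we may assume $n\ge L$.

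(i) Let $\eps=n^{-1/(2d+2)}$ and $h=L/(n\eps^d)$. Choose a maximal subset of $\Lambda$ with mutual distances greater than $\eps$. The balls of radius $\eps/2$ around its points are disjoint, so it has $M\le C\eps^{-d}$ points. By \eqref{two}, projecting a control on this set changes its gain by at most $C\eps$. Approximate the projected control by step controls with values in the same set. Proposition \ref{P:arms} and Lemma \ref{L:link} give
\[
V_0\le Y_0^n+C(\eps+\sqrt{Mh})\le Y_0^n+C(\eps+\eps^{-d}n^{-1/2})=Y_0^n+2C\eps.
\]

(ii) Let $\eps=(L/n)^{1/(d+2+\beta)}$ and $h=\eps^{2+\beta}$. Then $h\le\eps^2$, $\lambda h\le L\eps^2$ and $nh\eps^d=L$. Proposition \ref{P:state} and Lemma \ref{L:link} give $V_0\le Y_0^n+C\eps$. \ep

\section{Optimality of the exponents}\label{S:sharp}

We need a combinatorial fact of the kind studied in \cite{EGS}. Let $K\ge4$ and $\ell=\lceil\log_2K\rceil+1$. Consider the directed graph on $\{1,\dots,K\}$ with edges $v\to v+2^j$, $j\ge0$. Each vertex has fewer than $\ell$ parents and fewer than $\ell$ children.

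\begin{Lemma}\label{L:graph}
If at most $K/(8\ell^2)$ vertices are deleted, the remaining graph contains a directed path with at least $K/2$ vertices.
\end{Lemma}
\textbf{Proof.} Let $B$ vertices be deleted. Join $v<v'$ by the path that adds the binary digits of $v'-v$ in increasing order. It has at most $\ell$ vertices. Call the pair \emph{broken} if one of them is deleted. For each value of $v'-v$, at most $\ell B$ pairs are broken.

Let $\omega(v)$ be the sum of $1/|v-v'|$ over all $v'\ne v$ that form a broken pair with $v$. Then $\sum_v\omega(v)\le2\ell^2B\le K/4$, so at least $K/2$ vertices have $\omega<1/2$. Let $v<v'$ be two of them. Each forms a broken pair with fewer than $(v'-v)/2$ vertices of $[v,v']$. Some vertex of $[v,v']$ therefore forms a broken pair with neither, and so $v$ is joined to $v'$ in the remaining graph. Concatenating these paths proves the claim. \ep

\begin{Theorem}\label{T:sharp}
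Let $T=1$. In {\rm(i)} and {\rm(ii)}, let $d\ge1$ be an integer, $\Lambda=[0,1]^d$, and $\lambda_0$ the Lebesgue measure. There are $L$ and $c>0$, depending only on $d$, such that the following hold for all large $n$ and small $h$.
\begin{enumerate}[\rm(i)]
\item There is a Markovian problem, depending on $n$ and satisfying {\bf (A)} with constant $L$, for which
\[
V_0-Y_0^n\ge c\,n^{-1/(2d+2)}(\log n)^{-4}.
\]
\item There is a fixed problem in $H=\R^d$, without jumps and satisfying {\bf (A)} and {\bf (N)}, for which $V_0-Y_0^n\ge c\,n^{-1/(d+2)}$ and $V_0-V_h^{\rm G}\ge c\sqrt h$.
\item There is a fixed problem with $\Lambda=\{0,1\}$ (so $d=0$) and $H=\R$, without jumps and satisfying {\bf (A)} and {\bf (N)}, for which $V_0-Y_0^n\ge c\,n^{-1/2}$.
\end{enumerate}
\end{Theorem}
\textbf{Proof.} In all three examples $A=0$, $b=0$, $x_0=0$, $m=\delta_1$ and $|\cdot|_{-1}=|\cdot|$. By Theorem \ref{T:BCC}, it suffices to bound $\hat J(\nu)$ from above for an arbitrary $\nu\in\Vc_n$.

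\vspace{1mm}\noindent\emph{Proof of} (i). \emph{Step 1: the dynamics.} Let $k$ be a large even integer, $K=k^d/2$, and $\ell$ as above. Divide $[0,1]$ into $k^2$ equal time \emph{windows}. Divide $\Lambda$ into $2K$ equal cubes, labelled by $(v,y)\in\{1,\dots,K\}\times\{\pm1\}$. A \emph{site} $u$ is a pair formed by a window and a vertex $v$, so there are $N=Kk^2$ sites. Each window carries a copy of the graph of Lemma \ref{L:graph}.

Let $\lambda_\pi$ be uniform on the pairs $(z,l)\in\{\pm1\}\times\{1,\dots,Q\}\subset\R^2$, with total mass $4N$. The integer $Q$ is chosen below. Let $H$ have an orthonormal basis $(e_{u,y,l})$. Put $\sigma=0$, $f=0$, $\delta=1/(k\sqrt N)$, and
\[
\gamma_t(a,(z,l))=\delta\,\chi(t,a)\,z\,e_{u,y,l}.
\]
Here $(u,y)$ is determined by the window of $t$ and the cube of $a$, and
\[
\chi(t,a)=\min\big(1,\,4k^2\,{\rm dist}(t,k^{-2}\Z)\big)\cdot2k\,{\rm dist}(a,\text{boundaries of the cubes}).
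\]
The function $\chi$ takes values in $[0,1]$ and vanishes on all boundaries. It equals one when $t$ is in the middle half of a window and $a$ is the center of a cube. Its increments are at most $Ck(|t-t'|^{1/2}+|a-a'|)$. So $\gamma$ satisfies {\bf (A)} with $\rho=N^{-1/2}$ and a constant independent of $k$ and $Q$. By symmetry in $z$, the state is the sum of its jumps.

\emph{Step 2: the reward.} For $x\in H$ and $r\in(0,\delta)$, consider the coordinates of site $u$ that exceed $r$ in absolute value. If there is exactly one, say $x_{u,y,l}$, let $y_u=y$ and let $z_u$ be its sign. Otherwise let $y_u=z_u=0$. Call $u$ \emph{crowded} if there are at least two. Define
\[
G_r(x)=\sum_uy_u\prod_{u'\text{ parent of }u}z_{u'}-\ell\cdot\#\{\text{crowded sites}\},\qquad g(x)=\frac1{\ell\sqrt N}\int_0^\delta G_r(x)\,dr.
\]
A change in the status of one site changes $G_r$ by at most $3\ell$. The status of $u$ depends only on the position of $r$ relative to eight numbers, namely the two largest of $(z\,x_{u,y,l})_l$ for each pair $(y,z)$. Each is a $1$-Lipschitz function of the block $x_u$ of coordinates of $u$. Hence
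\[
|g(x)-g(x')|\le24N^{-1/2}\sum_u|x_u-x'_u|\le24|x-x'|.
\]

\emph{Step 3: the unrestricted controller.} During the middle half of each window, treat $v=1,\dots,K$ in order. Stay at the center of the cube $(v,y)$ until the next jump, where $y$ is the product of the signs obtained at the parents of $v$. At all other times stay on a boundary. Each completed site contributes $1$ to $G_r(X_1)$, and the others contribute $0$. The number of jumps in the middle half of a window is Poisson with mean $2K$. By Chebyshev's inequality it is at least $K$ with probability at least $1-2/K$. Thus
\begin{equation}\label{fast}
V_0\ge\frac1{k\ell}\Big(1-\frac2K\Big).
\end{equation}

\emph{Step 4: the randomized controller.} Fix $r$, and say that a jump of $\hat X$ \emph{hits} $u$ if it occurs at site $u$ and has size greater than $r$. Call $u$ \emph{good} if it is hit and all its parents are hit before its first hit. Let $G'$ be the first sum in the definition of $G_r$, with $y_u$ and $z_u$ read from the first hit of $u$, and equal to zero if there is none.

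If the labels $l$ of all jumps are distinct, then $G_r(\hat X_1)\le G'$, because a crowded site occurs in at most $\ell$ terms. Both quantities are bounded by $(\ell+1)N$, and the law of $\hat\pi$ does not depend on $\nu$. So we can choose $Q$ such that $\hat\E^\nu G_r(\hat X_1)\le\hat\E^\nu G'+1$ for all $r$ and $\nu$.

If $u$ is not good, its term in $G'$ either vanishes or is completed by the first hit of one of its parents. On the latter event it is the product of a predictable factor and the sign $z$ of that jump. By the compensation formula this contribution has mean zero. Therefore
\begin{equation}\label{good}
\hat\E^\nu G_r(\hat X_1)\le\hat\E^\nu\#\{\text{good sites}\}+1.
\end{equation}

Suppose that at most $K/(8\ell^2)$ sites of a window are not good. By Lemma \ref{L:graph}, there is a path $v_0\to\dots\to v_p$ of good sites, with $p=\lceil K/2\rceil-1\ge K/4$. Their first hits occur in this order. So $\hat\theta$ has $p$ atoms at increasing times in the window, the $i$-th with mark in the two cubes of $v_i$, a set of measure $1/K$. Since $\nu\le n$, the expected number of such $p$-tuples for a given path is at most $(n/(Kk^2))^p/p!$. There are at most $K\ell^p$ paths.

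Choose $k$ as the smallest even integer with $K\ge4$ and $8e\ell n\le K^2k^2$. For large $n$, the probability of the event just considered is at most
\[
K\Big(\frac{e\ell n}{Kk^2p}\Big)^p\le K2^{-K/4}\le\frac12.
\]
Hence the expected number of sites that are not good is at least $N/(16\ell^2)$. With \eqref{fast} and \eqref{good}, this gives
\[
V_0-\hat J(\nu)\ge\frac1{k\ell}\Big(\frac1{16\ell^2}-\frac2K-\frac1N\Big)\ge\frac c{k\ell^3}.
\]
Since $K^2k^2=k^{2d+2}/4$, we have $k\le C(n\log n)^{1/(2d+2)}$ and $\ell\le C\log n$. This proves (i).

\vspace{1mm}\noindent\emph{Proof of} (ii). Let $X=W$ in $\R^d$, $g=0$ and $f(x,a)=-{\rm dist}(x-a,\Z^d)$. Choosing for $\alpha_t$ the fractional part of $W_t$ shows that $V_0=0$. If $\alpha_t$ is chosen at time $jh<t$, then $\E\,{\rm dist}(W_t-\alpha_t,\Z^d)\ge c\sqrt{t-jh}$. So $V_h^{\rm G}\le-c\sqrt h$.

Fix a smooth $\varphi\ge0$ supported in the unit ball, with $\Delta\varphi(0)<0$. Then $\frac12\Delta\varphi(y)\le-c+C|y|$ on $\R^d$. For $\eps<1/2$, let $\phi$ be the $\Z^d$-periodic extension of $\eps^3\varphi(\cdot/\eps)$. It satisfies
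\[
\tfrac12\Delta\phi(x)\le-c\eps+C\,{\rm dist}(x,\Z^d),\qquad\int_\Lambda\phi(x-a)\,da\le C\eps^{d+3}.
\]
It\^o's formula for $\phi(\hat W_t-\hat I_t)$ under $\hat\P^\nu$, with $\phi\ge0$ and $\nu\le n$, gives
\[
-C\eps^3\le-c\eps-C\hat J(\nu)+Cn\eps^{d+3}.
\]
Taking for $\eps$ a small multiple of $n^{-1/(d+2)}$, we get $\hat J(\nu)\le-c\,n^{-1/(d+2)}$.

\vspace{1mm}\noindent\emph{Proof of} (iii). Let $dX=\alpha\,dW$, $f=0$, $g(x)=-|x|$ and $a_0=1$, and let $\lambda_0$ be the uniform probability. Then $V_0=0$. For $t=1/(4n)$ we have $\hat\P^\nu(\hat T_1\le t)\le1/4$. Since $|\hat X|$ is a submartingale,
\[
-\hat J(\nu)\ge\hat\E^\nu|\hat W_{t\wedge\hat T_1}|\ge\hat\E^\nu|\hat W_t|-\big(\hat\E^\nu[t-t\wedge\hat T_1]\big)^{1/2}\ge\Big(\sqrt{2/\pi}-\frac12\Big)\sqrt t.
\]
This concludes the proof. \ep

\begin{Remark}{\rm
Item (i) shows that the exponent of Theorem \ref{T:main}-(i) is the best possible for a constant that depends only on $L,T,d$. The examples used there satisfy {\bf (N)}-(i) with $\beta=2$, uniformly in $n$. For $d>2$, condition {\bf (N)}-(ii) therefore cannot be removed from Theorem \ref{T:main}-(ii). We do not know whether the exponent $1/(d+2+\beta)$ is optimal when $\beta>0$.
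\epR}\end{Remark}

\end{document}
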